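# Testing Minor-Closed Properties in Networks of Arbitrary Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the problem of testing whether a communication network has a minor-closed property or is far from having it. For networks of bounded degree, Chang and Lee showed that the round complexity is always $O(1)$, $\Theta(\log n)$, or $\Theta(D)$, where $D$ is the diameter. We classify all minor-closed properties with no assumption on the degrees. The same three complexities occur, up to an additive $O(\log n)$ in the last one, but the properties are divided differently. For example, embeddability in any surface other than the sphere moves from $\Theta(\log n)$ to $\Omega(D)$. The algorithms are deterministic and run in the CONGEST model, and the lower bounds hold for randomized one-sided testers in the LOCAL model. Further, the class of a property can be computed from its forbidden minors.

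## 1 Introduction

In *distributed property testing* [4], the vertices of a connected network $G$ must distinguish the case in which $G$ has a property $\mathcal P$ from the case in which it is far from $\mathcal P$. Let $G$ have $n$ vertices, $m$ edges and diameter $D$. We call $G$ *$\varepsilon$-far* from $\mathcal P$ if no change of at most $\varepsilon m$ edges puts it in $\mathcal P$. An algorithm is an *$\varepsilon$-tester* if all vertices always accept when $G\in\mathcal P$, and some vertex rejects with probability at least $2/3$ when $G$ is $\varepsilon$-far from $\mathcal P$.

The vertices know $n$, have distinct $O(\log n)$-bit identifiers, and communicate along edges in synchronous rounds. Messages have $O(\log n)$ bits in the *CONGEST model* and arbitrary length in the *LOCAL model*. Local computation is free.

Levi, Medina and Ron [16] showed that testing planarity takes $\Theta(\log n)$ rounds. Chang [5] obtained the same upper bound for every minor-closed property that is closed under disjoint union. Many natural properties, such as embeddability in the torus, are not closed under disjoint union. They have disconnected forbidden minors, whose components can lie far apart in the network.

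Recently, Chang and Lee [6] classified all minor-closed properties on networks of bounded degree $\Delta$: the complexity is $O(1)$, $\Theta(\log n)$, or $\Theta(D)$. Their bounds for the first two classes depend at least exponentially on $\Delta$. This leaves the classification open for general networks.

In this paper, we give that classification. A *tripod* is a subdivision of $K_{1,3}$, and a *copy* of a graph is a subgraph isomorphic to it. For $t\in\{1,2\}$, a graph $A$ is *$t$-repeatable* in $\mathcal P$ if the following holds for every $k$: there is a connected graph $X$ containing $k$ edge-disjoint copies of $A$, to which we can attach $t$ pendant paths of length $k$ and obtain a member of $\mathcal P$. The copies may share vertices, and copies of an edgeless graph may coincide. The pendant paths may start at the same vertex.

A *split obstruction* for $\mathcal P$ is a list $A_1,\dots,A_r$ of nonempty graphs such that

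1. the disjoint union of $A_1,\dots,A_r$ is not in $\mathcal P$,
2. every $A_i$ is 1-repeatable, and
3. $\mathcal P$ contains all tripods, or all but at most two of the $A_i$ are 2-repeatable.

Throughout, $\mathcal P$ is a fixed minor-closed property other than the class of all graphs, and hidden constants depend only on $\mathcal P$ and $\varepsilon$. Our main result is the following.

**Theorem 1.1.** *For every $\varepsilon>0$, there is a deterministic $\varepsilon$-tester for $\mathcal P$ in the CONGEST model whose round complexity is*

1. *$O(1)$, if $\mathcal P$ has no split obstruction and excludes some forest;*
2. *$O(\log n)$, if $\mathcal P$ has no split obstruction and contains all forests;*
3. *$O(D+\log n)$, if $\mathcal P$ has a split obstruction.*

We also show matching lower bounds.

**Theorem 1.2.** *Let $\varepsilon>0$ be sufficiently small, and consider randomized $\varepsilon$-testers for $\mathcal P$ in the LOCAL model. If $\mathcal P$ has a split obstruction, they need $\Omega(D)$ rounds on a family of networks with $D=\Theta(n)$. If $\mathcal P$ contains all forests, they need $\Omega(\log n)$ rounds.*

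The logarithmic lower bound is known [5, 16] and is included for completeness. As in the bounded-degree setting, the classification is effective.

**Theorem 1.3.** *Given the forbidden minors of $\mathcal P$, we can decide which case of Theorem 1.1 applies.*

On bounded-degree networks, embeddability in every fixed surface has complexity $\Theta(\log n)$ [6]. Without the degree bound, this remains true only for the sphere.

**Corollary 1.4.** *For every closed surface other than the sphere, testing embeddability requires $\Omega(D)$ rounds. So does testing whether the feedback vertex number is at most $c$, for any fixed $c\ge1$. Testing whether the feedback edge number is at most $c$ takes $\Theta(\log n)$ rounds.*

**Techniques.** We outline the proof of Theorem 1.1. The tester first certifies that all long paths of $G$ can be destroyed by deleting few edges. If such a graph is far from $\mathcal P$, it contains $\Omega(m)$ edge-disjoint copies of one small graph $A\notin\mathcal P$.

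For each component of $A$, we find a small connected region containing many copies of that component. If these regions are close together, their union with short connecting paths is a small connected graph outside $\mathcal P$. Otherwise, each group of nearby regions has a long path leaving it. We show that either we again find a small connected graph outside $\mathcal P$, or the groups yield a split obstruction.

It remains to search for small subgraphs. A vertex cannot collect its neighborhood, since degrees are unbounded. We instead orient the network, add shortcut edges, and pass summaries of constant size along the orientation. When $\mathcal P$ excludes a forest, we show that the orientations can be found in constantly many rounds. In that case, the same search also provides the initial certificate.

**Related works.** The closest work is that of Chang and Lee [6]. The form of the trichotomy and the idea of joining repeated components by long paths come from [6] and from Chang and Su [7]. The hardness witnesses of [6] repeat each component in vertex-disjoint copies along a string. In our setting the copies can share high-degree vertices, and the number of long paths that can leave a region becomes relevant.

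Esperet and Norin [12] used treedepth fragility [10] to remove degree bounds from centralized testing and approximate certification, and we use it for the same purpose.

Our subgraph search combines the peeling procedure of Barenboim and Elkin [2], fraternal augmentations [11, 18], and representative families [17]. Representative families were used for distributed subgraph detection in [15]. On classes of bounded expansion, subgraph detection in $O(\log n)$ rounds, or $O(D+\log n)$ rounds for disconnected patterns, is covered by Blin et al. [3]. We need a version that makes no promise on the input and takes constant time when a forest is excluded.

**Organization.** Section 2 collects definitions and known results. Section 3 gives the subgraph search. Section 4 treats networks whose long paths can be destroyed cheaply. Section 5 handles the general case and proves Theorem 1.1. Two proofs from Section 3 appear in Appendix A. Theorem 1.3 is proved in Appendix B, and the lower bounds and Corollary 1.4 in Appendix C.

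## 2 Preliminaries

By the graph minor theorem [20], $\mathcal P$ has a finite list $\mathcal L$ of minimal forbidden minors. Let $h$ be the largest order of a graph in $\mathcal L$. Members of $\mathcal P$ are $K_h$-minor-free, so by Mader's theorem they have bounded average degree.

We assume that $\mathcal P$ contains all edgeless graphs. Otherwise, its members have bounded order, so it excludes a forest and has no split obstruction. The vertices can then reject if $n$ is large, and collect the entire network if it is not.

A graph has *pathwidth* less than $\omega$ if we can assign closed intervals to its vertices so that adjacent vertices receive intersecting intervals and no point lies in more than $\omega$ intervals. If $\mathcal P$ excludes a forest, its members have bounded pathwidth [19]. Trees have unbounded pathwidth.

A graph $G$ is *$(\eta,d)$-short* if we can delete at most $\eta|E(G)|$ edges so that every remaining path has at most $d$ vertices.

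**Lemma 2.1 ([10]).** *For every $\eta>0$, there is $d$ such that every $K_h$-minor-free graph is $(\eta,d)$-short.*

More precisely, proper minor-closed classes are fractionally treedepth-fragile [10]. That is, there is $t=t(h,\eta)$ such that every $K_h$-minor-free graph has a random vertex set, containing each vertex with probability at most $\eta/2$, whose removal leaves treedepth at most $t$. For some outcome, at most an $\eta$-fraction of the edges meet this set. A graph of treedepth at most $t$ has no path on $2^t$ vertices, which gives the lemma.

**Lemma 2.2 ([5]).** *For every fixed $\eta>0$, there is a deterministic $\eta$-tester for $K_h$-minor-freeness in the CONGEST model that takes $O(\log n)$ rounds on networks of arbitrary degree.*

## 3 Searching for Small Subgraphs

In this section, we prove the following.

**Lemma 3.1 (Subgraph search).** *For every fixed $K$, there is a deterministic CONGEST algorithm $\mathsf{Search}_K$ with the following properties.*

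1. *It accepts every network in $\mathcal P$.*
2. *It rejects every network that has a connected subgraph outside $\mathcal P$ on at most $K$ vertices.*
3. *It takes $O(\log n)$ rounds, and $O(1)$ rounds if $\mathcal P$ excludes a forest.*

*With $O(D)$ additional rounds, the second property also holds for disconnected subgraphs.*

To *peel* a graph with threshold $c$, we repeatedly remove, in parallel, all vertices that have at most $c$ remaining neighbors. If every vertex is removed, we order the vertices by removal time, breaking ties by identifier. We orient each edge toward its later end. Every out-degree is then at most $c$.

Set $G_0=G$. Having oriented $G_i$ by peeling with threshold $c_i$, we obtain $G_{i+1}$ by making the out-neighbors of each vertex pairwise adjacent. The graph $G_{i+1}$ is then oriented afresh.

Each vertex learns its neighbors in $G_{i+1}$ by receiving the out-neighbor lists of its in-neighbors in $G_i$. A message along a new edge is relayed by the common in-neighbors of its ends. Each edge of $G_i$ carries at most $c_i$ messages in each direction. Thus, for fixed $i$, a round on $G_i$ can be simulated in $O(1)$ rounds on $G$.

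**Lemma 3.2.** *There are constants $c_0,c_1,\dots$ such that, for $G\in\mathcal P$, the peeling of $G_i$ finishes within $t_i=\lfloor\log_2n\rfloor+1$ steps.*

We prove Lemma 3.2 in Appendix A. When a forest is excluded, much less time is needed.

**Lemma 3.3.** *If $\mathcal P$ excludes a forest, there are constants $c_i$ and $t_i$ such that, for $G\in\mathcal P$, the peeling of $G_i$ finishes within $t_i$ steps.*

*Proof.* Suppose that $G_i$ has an interval assignment in which every point is covered at most $\omega_i$ times. For $i=0$, this holds with a constant $\omega_0$. Set $c_i=2\omega_i$ and $t_i=\omega_i$.

A vertex $v$ that survives a step has more than $2\omega_i$ remaining neighbors at the start of that step. One of their intervals contains neither endpoint of the interval of $v$, and so lies strictly inside it. By induction, a vertex that survives $j$ steps gives a chain of $j+1$ strictly nested intervals. Hence, no vertex survives $\omega_i$ steps.

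To obtain intervals for $G_{i+1}$, replace the interval of each vertex by its union with the intervals of its in-neighbors. This union is an interval. Two out-neighbors of the same vertex now have intersecting intervals, and every point is covered at most $\omega_{i+1}=(c_i+1)\omega_i$ times. ∎

The messages of our algorithm are given by the following standard lemma on representative families [17]. We include a proof in Appendix A.

**Lemma 3.4.** *For every graph $W$ and vertex set $B$, there is a subgraph $\mathsf{Rep}(W,B)\subseteq W$, of order bounded in terms of $K$ and $|B|$, with the following property. Let $A\subseteq W$ have at most $K$ vertices, and let $Z$ be a set of at most $K$ vertices with $Z\cap V(A)\subseteq B$. Then some isomorphism from $A$ onto a subgraph of $\mathsf{Rep}(W,B)$ fixes $V(A)\cap B$ pointwise and maps all other vertices outside $B\cup Z$.*

> **Algorithm 1.** $\mathsf{Search}_K$
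>
> For $i=0,\dots,K^2$:
> 1. Peel $G_i$ with threshold $c_i$ for $t_i$ steps. Any remaining vertex rejects.
> 2. Each vertex $v$ lets $B_v$ consist of itself and its out-neighbors in $G_i$. It lets $W_v$ be the graph formed by $v$ and those of its outgoing edges that belong to $G$.
> 3. Repeat $K$ times: each $v$ sends $\mathsf{Rep}(W_v,B_v)$ to its out-neighbors, and then adds all received graphs to $W_v$.
> 4. Each $v$ with $W_v\notin\mathcal P$ rejects.

*Proof of Lemma 3.1.* Every $W_v$ is a subgraph of $G$, and every message describes a graph of constant order. The first and third properties therefore follow from Lemmas 3.2 and 3.3.

Let $F\subseteq G$ be a graph outside $\mathcal P$ with vertex set $U$, where $|U|\le K$. We may assume that all peelings finish. The graphs $G_i[U]$ form an increasing sequence, so $G_i[U]=G_{i+1}[U]$ for some $i\le K^2$. Fix this $i$.

For $u\in U$, let $N(u)$ be the set of its out-neighbors in $U$. By the choice of $i$, it is a clique of $G_i$. If $N(u)$ is nonempty, let its earliest vertex $p(u)$ be the parent of $u$. Then
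$$N(u)\setminus\{p(u)\}\subseteq N(p(u)). \tag{1}$$
This defines a rooted forest on $U$. By (1), every vertex of $N(u)$ is an ancestor of $u$. In particular, each component of $F$ lies in one tree.

Let $T_u$ be the set of descendants of $u$, including $u$. Let $F_u$ be the subgraph formed by $T_u$ and the edges of $F$ that meet $T_u$. Every such edge has its tail in $T_u$. Applying (1) along the path from the tail up to $u$ gives
$$V(F_u)\subseteq T_u\cup N(u). \tag{2}$$

We process the vertices of $U$ from earliest to latest. We maintain an injective homomorphism $\psi:F\to G$, initially the identity, with two properties:

- It fixes every unprocessed vertex.
- If $u$ is processed and has no processed parent, then $\psi(F_u)$ lies in the graph $\mathsf{Rep}(W_u,B_u)$ computed in iteration $\mathrm{height}(u)+1$ of Step 3.

Consider the next vertex $u$. The graph $F_u$ consists of $u$, its outgoing edges in $F$, and the graphs $F_w$ for its children $w$. Hence $A=\psi(F_u)$ is contained in $W_u$ at the start of iteration $\mathrm{height}(u)+1$.

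Set $Z=\psi(U\setminus T_u)$. By (2), we have $Z\cap V(A)\subseteq N(u)\subseteq B_u$. Let $\varphi$ be the isomorphism from Lemma 3.4, and replace $\psi$ by $\varphi\circ\psi$ on $T_u$. The new images avoid $Z$, and $\varphi$ fixes $V(A)\cap Z$. Thus $\psi$ remains an injective homomorphism. For each processed $w\notin T_u$, the graph $F_w$ is disjoint from $T_u$. Both properties are therefore preserved.

At the end, each component of the copy $\psi(F)$ lies in a single graph $W_v$. If $F$ is connected, that vertex $v$ rejects.

To handle disconnected $F$, construct a BFS tree of $G$ in $O(D)$ rounds. After Step 3, proceed from its leaves to its root. Each vertex $v$ adds the graphs received from its BFS children to $W_v$, and sends $\mathsf{Rep}(W_v,\emptyset)$ to its BFS parent.

At each vertex, apply Lemma 3.4 with $A$ the union of the components of the current copy of $F$ that are held there, and with $Z$ the other vertices of that copy. This shows that a copy of $F$ reaches the root, which rejects. ∎

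## 4 When the Network Is Short

We first show that a short graph that is far from $\mathcal P$ has many small subgraphs outside $\mathcal P$.

**Lemma 4.1.** *For all $\varepsilon>0$ and $d$, there is $\gamma>0$ with the following property. If $G$ is $(\varepsilon/2,d)$-short and $\varepsilon$-far from $\mathcal P$, then $G$ contains at least $\gamma m$ edge-disjoint copies of some graph $A\notin\mathcal P$ on at most $h^2d$ vertices.*

*Proof.* Delete at most $\varepsilon m/2$ edges to obtain a graph $G'$ whose paths have at most $d$ vertices. In a minimal model in $G'$ of a member of $\mathcal L$, each branch set is a union of at most $h$ paths. Hence every subgraph of $G'$ outside $\mathcal P$ contains one on at most $h^2d$ vertices.

Take a maximal family of edge-disjoint subgraphs of $G'$ that are outside $\mathcal P$ and have at most $h^2d$ vertices. Deleting their edges puts $G'$ in $\mathcal P$, so they have more than $\varepsilon m/2$ edges in total. Their sizes and the number of their isomorphism types are bounded. The most frequent type gives $A$. ∎

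The graph $A$ may be disconnected. The next lemma is where split obstructions enter.

**Lemma 4.2.** *Suppose that $\mathcal P$ has no split obstruction. For every $A\notin\mathcal P$ and $\gamma>0$, there is $K$ with the following property. Every connected graph with $m\ge1$ edges and at least $\gamma m$ edge-disjoint copies of $A$ has a connected subgraph outside $\mathcal P$ on at most $K$ vertices.*

*Proof.* Suppose that there is a counterexample for every $K$. We construct a split obstruction.

Let $B_1,\dots,B_b$ be the components of $A$. For $I\subseteq\{1,\dots,b\}$, let $A_I$ be the union of the $B_i$ with $i\in I$. If $\mathcal P$ excludes a tripod, choose $a$ so that it excludes the tripod with three legs of length $a$. Otherwise, set $a=1$. Fix $k\ge1$ and put
$$\gamma'=\gamma b^{-|V(A)|},\qquad q=\lceil 3k/\gamma'\rceil,\qquad \ell=k+a,$$
$$s=b\,(q+1+k|V(A)|+\ell),\qquad K=s+3\ell.$$
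Let $G$ be a counterexample for this $K$. All its connected subgraphs on at most $K$ vertices are in $\mathcal P$. Since $G$ contains $A$, it has more than $K$ vertices, and so $m\ge q$.

*Finding regions.* We use color-coding [1] to separate the components. Color the vertices independently and uniformly with $b$ colors. Keep a copy of $A$ if its component $B_i$ is colored entirely with $i$ for every $i$. Fix a coloring that keeps at least $\gamma'm$ copies.

Suppose that $B_i$ has an edge, and mark one edge in each of its kept copies. Take a closed walk that traverses every edge of $G$ twice. Divide it into $\lceil 2m/q\rceil\le3m/q$ segments of length at most $q$. Some segment contains at least $\gamma'q/3\ge k$ distinct marked edges. Let $X_i$ be the union of this segment and $k$ corresponding copies of $B_i$. If $B_i$ is a single vertex, let $X_i$ be a vertex of color $i$.

Each $X_i$ is connected and has at most $q+1+k|V(A)|$ vertices. The chosen copies of different components have different colors, so they are vertex-disjoint. Therefore $\bigcup_{i\in I}X_i$ contains $k$ edge-disjoint copies of $A_I$ for every $I$.

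*Merging regions.* Start with $X_1,\dots,X_b$. While two current graphs are at distance less than $\ell$ in $G$, replace them by their union together with a shortest connecting path. We obtain connected graphs $Y_1,\dots,Y_r$ and a corresponding partition $I_1,\dots,I_r$ of $\{1,\dots,b\}$. The $Y_j$ have at most $s$ vertices each, and their pairwise distances are at least $\ell$.

We have $r\ge2$, since otherwise $Y_1$ is a small connected graph containing $A$. Add to $Y_j$ the first $k$ edges of a shortest path to another region. The resulting graph is connected and has at most $K$ vertices. Thus $Y_j$ with a pendant path of length $k$ belongs to $\mathcal P$.

*Finding second paths.* Suppose that $\mathcal P$ excludes a tripod. Call $j$ *good* if some connected supergraph of $Y_j$, with two pendant paths of length $k$ attached, belongs to $\mathcal P$. We claim that among any three indices, say $1,2,3$, one is good.

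Contract $Y_1,Y_2,Y_3$ to vertices $y_1,y_2,y_3$. A minimal tree containing these vertices consists of paths $R_1,R_2,R_3$ from a vertex $z$ to $y_1,y_2,y_3$. The paths are disjoint apart from $z$, and one of them may be trivial. Any two have total length at least $\ell$.

If all three have length at least $a$, then $G$ contains the excluded tripod, which has $3a+1\le K$ vertices. This is impossible. So we may assume that $R_1$ has length less than $a$, and then $R_2$ and $R_3$ have length more than $k$. Their first $k$ edges give two pendant paths attached to $Y_1\cup R_1$ in $G$. The whole subgraph has at most $K$ vertices, so it belongs to $\mathcal P$. This proves the claim, and hence at most two indices are not good.

Finally, let $k$ vary. The same partition and the same set of good indices occur for infinitely many $k$. The condition defining repeatability for one value of $k$ implies it for all smaller values. Thus $A_{I_1},\dots,A_{I_r}$ is a split obstruction, a contradiction. ∎

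## 5 General Case

To apply Section 4, we must certify that the network is short. Lemmas 2.1 and 2.2 do this in $O(\log n)$ rounds. For a constant-round certificate, we show that bounded pathwidth of the small subgraphs is enough.

**Lemma 5.1.** *For every $p\ge0$ and $\eta>0$, there are $K$ and $d$ with the following property. If every connected subgraph of a graph $G$ on at most $K$ vertices has pathwidth at most $p$, then $G$ is $(\eta,d)$-short.*

*Proof.* We use induction on $p$. For $p=0$, take $K=2$ and $d=1$, since $G$ then has no edges. For $p\ge1$, let $K'$ and $d'$ be the constants for $p-1$ and $\eta/2$. We take $K$ at least as large as the two bounds that appear below.

We first divide $G$ into parts of bounded diameter, using star contractions as in [9]. Fix a tree $F$ of pathwidth greater than $p$, and let $f=|V(F)|$. Suppose that $V(G)$ is partitioned into parts that induce connected graphs of diameter at most $\rho$. Initially the parts are single vertices. Form the quotient graph, weighting each edge by the number of edges of $G$ that it represents.

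If the quotient had a subgraph of minimum degree at least $f$, it would contain $F$. Then $G$ would have a connected subgraph with an $F$-minor on at most $f^2(\rho+1)$ vertices. This is excluded when $K\ge f^2(\rho+1)$.

The quotient is therefore $f$-degenerate. Its edges split into $f$ forests, and hence into $2f$ star forests. Merge the parts along the heaviest star forest. This removes at least a $1/(2f)$-fraction of the edges between parts, and the new parts have diameter at most $3\rho+2$.

After $\lceil 2f\ln(2/\eta)\rceil$ such steps, at most an $\eta/2$-fraction of the edges join different parts. Delete these edges. From now on, $\rho$ denotes the final diameter bound, which depends only on $p$ and $\eta$.

Fix a part $C$. Take a maximal family $A_1,\dots,A_N$ of vertex-disjoint connected subgraphs of $C$, each with at most $K'$ vertices and pathwidth at least $p$.

**Claim.** If $K\ge3(K'+\rho+1)$, then $N<3(2\rho+3)$.

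To prove the claim, fix a vertex $z$ of $C$. For each $j$, choose a path $R_j$ in $C$ from $A_j$ to $z$ with at most $\rho+1$ vertices. Draw an arc from $j$ to $j'\ne j$ when $R_j$ meets $A_{j'}$. All out-degrees are at most $\rho+1$, so the underlying graph is $(2\rho+3)$-colorable. If the claim fails, there are three pairwise nonadjacent indices, say $1,2,3$.

We now use the usual three-branch argument for pathwidth [13]. The graph $\bigcup_{j\le3}(A_j\cup R_j)$ is connected and has at most $K$ vertices. It therefore has an interval assignment covering every point at most $p+1$ times. Since $A_j$ has pathwidth at least $p$, some point $x_j$ is covered by $p+1$ intervals from $A_j$, and hence by no others.

The three points are distinct, and we may assume that $x_2$ is the middle one. The graph $A_1\cup R_1\cup R_3\cup A_3$ is connected, so its intervals cover $x_2$. But it is disjoint from $A_2$. This contradiction proves the claim.

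Let $Z=\bigcup_jV(A_j)$, so that $|Z|\le3(2\rho+3)K'$. By maximality, $C-Z$ satisfies the hypothesis for $p-1$ and $K'$. Delete at most an $\eta/2$-fraction of its edges so that its paths have at most $d'$ vertices. Every remaining path in $C$ then has at most $|Z|+(|Z|+1)d'$ vertices. Doing this in every part proves the lemma. ∎

*Proof of Theorem 1.1.* The tester has two stages, and neither rejects a member of $\mathcal P$.

The first stage ensures that, unless some vertex rejects, $G$ is $(\varepsilon/2,d)$-short for a constant $d$.

- If $\mathcal P$ excludes a forest, let $p$ bound the pathwidth of its members. Run $\mathsf{Search}_K$ with $K$ from Lemma 5.1 for $p$ and $\varepsilon/2$. This takes $O(1)$ rounds. If no vertex rejects, that lemma applies to $G$.
- Otherwise, run the tester of Lemma 2.2 with parameter $\varepsilon/4$. This takes $O(\log n)$ rounds. If no vertex rejects, deleting at most $\varepsilon m/4$ edges makes $G$ $K_h$-minor-free. Apply Lemma 2.1 with $\eta=\varepsilon/4$ to the remaining graph.

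Suppose that $G$ is $\varepsilon$-far from $\mathcal P$ and passes the first stage. By Lemma 4.1, it contains at least $\gamma m$ edge-disjoint copies of a graph $A\notin\mathcal P$ on at most $h^2d$ vertices.

If $\mathcal P$ has no split obstruction, let $K^*$ be the maximum of the constants from Lemma 4.2 over the finitely many possible $A$. The second stage runs $\mathsf{Search}_{K^*}$, which rejects $G$. This gives the first two bounds.

If $\mathcal P$ has a split obstruction, the second stage runs the version of $\mathsf{Search}_{h^2d}$ for disconnected subgraphs. It rejects $G$ within $O(D+\log n)$ rounds. ∎

We have not optimized the dependence on $\varepsilon$. We also do not know whether the additive $O(\log n)$ in the third case is necessary when $D=o(\log n)$. The proof shows that it is not needed if $\mathcal P$ excludes a forest.

## A Missing Proofs from Section 3

*Proof of Lemma 3.2.* We assign to each edge of $G_i$ a path in $G$ with the same ends and length at most $2^i$. We ensure that each vertex is interior to at most $b_i$ of these paths, where $b_0=0$.

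For a new edge $uv$ of $G_{i+1}$, choose a common in-neighbor $w$ of $u$ and $v$. Take a path from $u$ to $v$ within the union of the paths for $wu$ and $wv$. Each old edge is used for fewer than $c_i$ new edges, and each vertex is chosen as $w$ at most $c_i^2$ times. We may therefore take $b_{i+1}=c_ib_i+c_i^2$.

Consider a subgraph of $G_i$ with $N$ vertices and $M$ edges. Mark each of its vertices independently with probability $1/2$. Keep an edge if both its ends are marked and no interior vertex of its path is marked. Some outcome keeps at least $2^{-2^i-1}M$ edges.

Each path shares an interior vertex with at most $2^ib_i$ other paths. Hence we can select a $1/(2^ib_i+1)$-fraction of the kept edges whose paths have disjoint interiors. These paths form a subdivision in $G$ of a graph on at most $N$ vertices. That graph belongs to $\mathcal P$, so it has $O(N)$ edges.

Thus every subgraph of $G_i$ has average degree at most a constant $a_i\ge1$, which depends only on $\mathcal P$ and $c_0,\dots,c_{i-1}$. With $c_i=\lceil2a_i\rceil$, every peeling step removes at least half of the remaining vertices. ∎

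*Proof of Lemma 3.4.* Say that two subgraphs of $W$ have the same *type* if they meet $B$ in the same set and are isomorphic by a map fixing this set pointwise. There are boundedly many types on at most $K$ vertices.

For each type, run the following recursion from $Y=\emptyset$. Select a subgraph of that type disjoint from $Y$, if one exists. If $|Y|<K$, recurse on $Y\cup\{y\}$ for each of its vertices $y\notin B$. Let $\mathsf{Rep}(W,B)$ be the union of all selected subgraphs. At most $\sum_{j\le K}K^j$ are selected for each type.

Given $A$ and $Z$, follow the recursion for the type of $A$, keeping $Y\subseteq Z\setminus B$. A subgraph is always selected, because $A$ is a candidate. If the selected subgraph avoids $Z\setminus B$, we are done. Otherwise, add to $Y$ one of its vertices in $Z\setminus B$. This can happen at most $|Z|\le K$ times. ∎

## B Proof of Theorem 1.3

The property $\mathcal P$ contains all forests exactly when no member of $\mathcal L$ is a forest.

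Next, shortening a pendant path of length more than $h$ by one edge does not affect membership in $\mathcal P$. Indeed, consider a model of a graph on at most $h$ vertices. Some edge of the path lies within a branch set or has an unused end, and this edge can be contracted. Thus pendant paths of length $h$ can stand for arbitrarily long ones. In particular, we can decide whether $\mathcal P$ contains all tripods.

For an independent set $S$ of a graph $A$, let $A(S,k)$ consist of $k$ copies of $A$ identified along $S$. By the sunflower lemma and the pigeonhole principle, a graph with sufficiently many edge-disjoint copies of $A$ contains some $A(S,k)$. Here $S$ is independent because the copies are edge-disjoint. Hence $A$ is $t$-repeatable if and only if, for some fixed $S$, the graphs $X$ in the definition can be chosen to contain $A(S,k)$.

The theorem now follows from two lemmas.

**Lemma B.1.** *If $\mathcal P$ has a split obstruction, it has one with at most $h^2$ vertices in total.*

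*Proof.* Let $A_1,\dots,A_r$ be a split obstruction. Some $H\in\mathcal L$ is a disjoint union of graphs $H_i$, where $H_i$ is a minor of $A_i$. Discard the indices for which $H_i$ is empty.

Suppose that $A_i$ is $t$-repeatable, with independent set $S_i$ as above. Fix a model of $H_i$ in $A_i$. Call a vertex of $H_i$ *anchored* if its branch set meets $S_i$. Obtain $H_i'$ by subdividing once each edge between two anchored vertices. We claim that $H_i'$ is $t$-repeatable.

Take a graph $X$ from the definition that contains $A_i(S_i,k(|E(H_i)|+1))$. In $k$ of these copies of $A_i$, contract all branch sets. Each anchored vertex gives one common vertex, and every other vertex gives $k$ distinct vertices.

For each edge $uv$ between anchored vertices, reserve $k$ further copies. In each, take a shortest path, within the branch sets of $u$ and $v$, between their intersections with $S_i$. Its interior avoids $S_i$, and is nonempty because $S_i$ is independent. Contract the interior to one vertex.

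The resulting graph contains $k$ edge-disjoint copies of $H_i'$. The contractions preserve connectivity, the pendant paths, and membership in $\mathcal P$. This proves the claim.

The graphs $H_i'$ therefore form a split obstruction, with at most $h+\binom h2\le h^2$ vertices. ∎

**Lemma B.2.** *Given $\mathcal L$, $A$ and $t$, we can decide whether $A$ is $t$-repeatable.*

*Proof.* We try each independent set $S$. Let $X$ be a connected graph containing $A(S,k)$. Contract edges until $A(S,k)$ is spanning, and delete edges outside $A(S,k)$ until each remaining one is a bridge. The result has treewidth at most $|V(A)|$, also with the pendant paths attached. Thus it suffices to consider graphs of treewidth at most $|V(A)|$.

Let $C_1,\dots,C_p$ be the components of $A-S$. We can write a monadic second-order formula $\Phi(M_1,\dots,M_p)$, with vertex-set and edge-set quantifiers, that states the following.

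- The graph is connected, has no minor in $\mathcal L$, and is obtained from a subgraph $X$ by attaching $t$ pendant paths of length $h$.
- The graph $X$ contains an injective image of $S$ and, outside this image, a collection of pairwise disjoint copies of the graphs $C_j$. Each copy is joined to the image of $S$ by at least the edges prescribed by $A$.
- The set $M_j$ consists of one vertex from each copy of $C_j$ in the collection.

We use the semilinearity theorem for monadic second-order logic [8, Section 7.4]. It says that the vectors $(|M_1|,\dots,|M_p|)$ satisfying such a formula, over all graphs with a given treewidth bound, form an effectively computable semilinear set.

We need this set to contain, for every $k$, a vector with all coordinates at least $k$. This holds exactly when one of its linear components has periods whose sum is positive in every coordinate. For $p=0$, we only check that the set is nonempty. ∎

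## C Lower Bounds

The output distribution of a vertex after $R$ rounds depends only on $n$ and its radius-$R$ view. If the same view occurs in a connected $n$-vertex member of $\mathcal P$, the vertex accepts with probability one.

*Proof of Theorem 1.2.* Let $A_1,\dots,A_r$ be a split obstruction with disjoint union $A$. Repeatable graphs belong to $\mathcal P$, so $r\ge2$. Set $C=|V(A)|+|E(A)|$. Fix a large $k$, and put $N=(C+2)rk$.

If $\mathcal P$ contains all tripods, let $T$ be a tree with leaves $1,\dots,r$ whose other vertices have degree three. Otherwise, let $T$ be the path $1,\dots,r$, with the graphs ordered so that $A_2,\dots,A_{r-1}$ are 2-repeatable. In both cases, $A_i$ is $\deg_T(i)$-repeatable.

Apply the definition of repeatability with parameter $N$, and retain $k$ of the copies of $A_i$. Contract edges of $X$ with an end outside these copies until no such edge remains. Then keep only the copies and a spanning tree. We obtain a connected graph $X_i$ with at most $Ck$ vertices and at most $Ck$ edges. It contains $k$ edge-disjoint copies of $A_i$, and it stays in $\mathcal P$ when $\deg_T(i)$ pendant paths of length $N$ are attached at specified vertices.

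Construct $G$ from $T$ by replacing vertex $i$ with $X_i$ and each edge with a path of length $k$, attached at the specified vertices. Then $n,m\le N$ and $k\le D\le n$. The graph $G$ contains $k$ edge-disjoint copies of $A$. It is therefore $\varepsilon$-far from $\mathcal P$ for $\varepsilon<1/((C+2)r)$.

Call the graphs $X_i$ and the degree-three vertices of $T$ *junctions*. Every vertex $v$ is within distance $k/2$ of some junction $J$. Take $J$ together with the interior vertices of its incident paths, and extend one of these paths until the graph has $n$ vertices. This graph belongs to $\mathcal P$, either by the choice of $X_i$ or because it is a tripod.

With suitable identifiers, $v$ has the same view of radius $\lfloor k/2\rfloor-2$ in this graph as in $G$. Thus a tester using at most $\lfloor k/2\rfloor-2$ rounds accepts $G$ with probability one. Since $D$ and $n$ are both $\Theta(k)$, the first bound follows.

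Now suppose that $\mathcal P$ contains all forests. Choose an integer $c\ge1$ such that its members have at most $c$ edges per vertex. There are arbitrarily large connected $6c$-regular graphs of girth $\Omega(\log n)$ [14], and they are $1/2$-far from $\mathcal P$. Every view of radius a sufficiently small multiple of $\log n$ also occurs in an $n$-vertex tree. This gives the second bound. ∎

*Proof of Corollary 1.4.* All the properties in the statement contain all forests, and in particular all tripods.

The graph $K_5$ embeds in every closed surface other than the sphere. It remains embeddable if we replace each edge by $k$ parallel paths of length two and attach a pendant path. Hence the 1-subdivision of $K_5$ is 1-repeatable. Sufficiently many disjoint copies of it do not embed, since Euler genus is additive over components. They form a split obstruction.

A graph consisting of $k$ triangles sharing one vertex, with a pendant path, has feedback vertex number one. Hence $c+1$ triangles form a split obstruction for feedback vertex number at most $c$.

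Finally, a graph with $k$ edge-disjoint cycles has feedback edge number at least $k$. So only forests are repeatable in the class of feedback edge number at most $c$, and this class has no split obstruction. Theorems 1.1 and 1.2 complete the proof. ∎
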